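\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assum}{Assumption}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dmu}{\,\mu(\diff\theta)}
\newcommand{\dmumu}{\,\mu(\diff\theta_1)\mu(\diff\theta_2)}
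\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Global maximum principle for stochastic Volterra equations with singular kernels: A short proof without variational equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Hamaguchi's global maximum principle for controlled stochastic Volterra equations with singular kernels and an arbitrary separable control domain. We pair the adjoint processes with the exact difference of two states, so that one moment estimate replaces the variational equations and their expansion. We then switch the control on each of $N$ interlaced sets which partition the time interval, and add the resulting inequalities. The adjoint equations are solved by means of a single weighted It\^{o} formula. The argument works for every singularity exponent $\alpha\in[0,1)$, whereas the original theorem takes $\alpha=\frac13$. For fractional kernels, this extends the range of the Hurst index from $(\frac13,\frac12)$ to $(0,\frac12)$.
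\end{abstract}

\noindent\textbf{Keywords:} global maximum principle; stochastic Volterra equation; singular kernel; spike variation; infinite dimensional lift.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification}: 93E20; 49K45; 60H20.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(\Omega,\cF,\bP)$ be a complete probability space carrying a real Brownian motion $W$, with augmented natural filtration $(\cF_t)_{t\geq0}$, and let $T>0$. A control $u$ with values in a topological space $U$ drives an $\bR^n$-valued state through the \emph{stochastic Volterra equation} (SVE)
\begin{equation}\label{eq_SVE}
	X^u_t=\xi_t+\int^t_0K_b(t-s)b(s,u_s,X^u_s)\,\diff s+\int^t_0K_\sigma(t-s)\sigma(s,u_s,X^u_s)\,\diff W_s,\quad t\in[0,T].
\end{equation}
We look for a necessary condition satisfied by every minimizer $\hat u$ of the cost
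\begin{equation}\label{eq_cost}
	J(u):=\bE\left[h(X^u_T)+\int^T_0f(t,u_t,X^u_t)\,\diff t\right].
\end{equation}
The matrix-valued kernels $K_b$ and $K_\sigma$ may blow up at the origin. In the model case of \emph{fractional kernels}, they are multiples of $t^{\beta_b-1}I_{n\times n}$ and $t^{\beta_\sigma-1}I_{n\times n}$, with $\beta_b\in(0,1)$ and $\beta_\sigma\in(\frac12,1)$.

For stochastic differential equations (SDEs), the answer is Peng's global maximum principle \cite{Pe90}. It says that $\hat u_t$ maximizes the sum of the \emph{Hamiltonian}
\begin{equation}\label{eq_H}
	H(t,u,x,p,q):=\langle p,b(t,u,x)\rangle+\langle q,\sigma(t,u,x)\rangle-f(t,u,x),
\end{equation}
evaluated at the optimal state and the first order adjoint processes, and a quadratic correction given by a second order adjoint process. The classical proof changes $\hat u$ on a short interval $[\tau,\tau+\ep]$ and approximates the change of the state by the solutions of two variational equations; see \cite[Chapter 3]{YoZh99}.

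For SVEs with convex $U$, local maximum principles are found in \cite{Yo08} for regular kernels and in \cite{Ha21,WaZh23} for singular ones. Global maximum principles for regular kernels are due to Wang \cite{Wa20} and to Wang and Yong \cite{WaYo23}. Hamaguchi \cite[Theorem 4.15]{Ha25} obtained a global maximum principle for singular kernels which are mixtures of exponentials. His adjoint equations are backward stochastic evolution equations (BSEEs) on weighted $L^2$ spaces. The singularity is measured by an exponent $\alpha\in[0,1)$, see Assumption \ref{assum_kernel} below, and the theorem assumes $\alpha=\frac13$. For fractional kernels this means $\beta_b>\frac13$ and $\beta_\sigma>\frac56$. His proof, the only one known to us, follows Peng's scheme. It establishes five estimates for the state and the variational SVEs, lifts the variational SVEs to infinite dimensions, estimates and dualizes the lifts, and concludes at Lebesgue points.

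In this paper, we prove the same variational inequality, with the same adjoint processes and the same hypotheses on the coefficients, for all $\alpha\in[0,1)$; see Theorem \ref{theo_MP}. No result of \cite{Ha25} is used in the proof. The simplification comes from three changes.
\begin{itemize}
\item[(i)] We use no variational equation. The state enters through one estimate, Lemma \ref{lemm_lift}.
\item[(ii)] We replace the interval $[\tau,\tau+\ep]$ by the members of an explicit partition of $[0,T]$; see Lemma \ref{lemm_partition}.
\item[(iii)] We derive the a priori bound for the adjoint equations from one application of It\^{o}'s formula; see Lemma \ref{lemm_BSDE}.
\end{itemize}

\underline{On the point (i).}
The difference $\delta X=X^u-X^{\hat u}$ is itself a superposition of It\^{o} processes, and can be paired directly with both adjoint processes. This gives an exact formula for $J(u)-J(\hat u)$, whose integrand is cubic in the lift of $\delta X$ wherever $u=\hat u$. Exact increment formulas go back to Rozono\`er \cite{Ro59} in deterministic control. For SDEs, Kerimkulov, \v{S}i\v{s}ka and Szpruch \cite{KeSiSz21} use one involving the first order adjoint process. Ji and Xu \cite{JiXu22} estimate the increment with both adjoint processes, by way of the variational equations. The lift is due to Carmona and Coutin \cite{CaCo98}, and we use it in the form developed in \cite{Ha24,Ha25}. Quadratic forms of lifts also appear in \cite{AbMiPh21}.

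\underline{On the point (ii).}
If the control is changed on a set $A$, then $\delta X$ has size at most $\ep_A^{1/2}$, where
\begin{equation}\label{eq_epA}
	\ep_A:=\sup_{t\in[0,T]}\int_0^t(t-s)^{-\alpha}\1_A(s)\,\diff s.
\end{equation}
For an interval of length $\ep$, the cubic error $\ep_A^{3/2}$ is of order $\ep^{3(1-\alpha)/2}$, and comparison with $\ep$ produces the threshold $\frac13$. However, $[0,T]$ can be partitioned into $N$ finely interlaced sets with $\ep_A=O(1/N)$ each. The total error is then $O(N^{-1/2})$ for any $\alpha<1$, while the main terms add up to an integral over $[0,T]$. Thus no differentiation theorem is needed either. Spreading a spike over many small intervals is a classical device; see Li and Yong \cite[Chapter 4]{LiYo95}, and Tang and Li \cite{TaLi94} for a related choice of sets in stochastic control. The closest use we know is that of Lin and Yong \cite{LiYo20}, who treat deterministic singular Volterra equations with a Liapunov type theorem.

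\underline{On the point (iii).}
The spaces, the time weight $(T-t)^\alpha$ and the fixed point scheme which we use for the BSEEs are those of \cite[Section 5]{Ha25}. The underlying inequality is a part of \cite[Lemma 5.1]{Ha25}, where it is obtained by combining three separate estimates. What we add is a weight function which gives the required part in one step.

The paper is arranged as follows. Section \ref{sec_pre} fixes the notations and hypotheses. Section \ref{sec_spike} contains the state estimate and the partition. In Section \ref{sec_MP}, we introduce the adjoint equations, compute the increment of the cost and prove the main theorem. Section \ref{sec_BSEE} proves that the BSEEs are well-posed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations, problem formulation and preliminaries}\label{sec_pre}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notations}

We write $|\cdot|$ for Euclidean norms of vectors, matrices and tensors, $\|\cdot\|_m$ for the norm of $L^m(\Omega)$, and $\bR_+=[0,\infty)$. The derivative $\varphi_x$ of a scalar function is a row vector. Let $\bL$ be the class of progressively measurable processes $Z$ such that $\esssup_{t\in[0,T]}\|Z_t\|_m<\infty$ for all $m\in[2,\infty)$. A \emph{field} is a map of $(\omega,t)$ and a further parameter which is jointly progressively measurable. Square integrable processes with values in an $L^2$ space are identified with fields through the usual isometry $L^2(S;L^2(S'))=L^2(S\times S')$.

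\subsection{Problem formulation}

The following two hypotheses are those of \cite{Ha25}. They are in force throughout.

\begin{assum}\label{assum_coefficient}
The space $U$ is separable and carries its Borel $\sigma$-algebra. We have $K_b\in L^1(0,T;\bR^{n\times n})$ and $K_\sigma\in L^2(0,T;\bR^{n\times n})$. The process $\xi$ is progressively measurable, and $t\mapsto\xi_t$ is continuous from $[0,T]$ to $L^m(\Omega;\bR^n)$ for all $m\in[2,\infty)$. The maps $b,\sigma:\Omega\times[0,T]\times U\times\bR^n\to\bR^n$ and $f:\Omega\times[0,T]\times U\times\bR^n\to\bR$ are progressively measurable, continuous in $u$ and $C^2$ in $x$. The map $h:\Omega\times\bR^n\to\bR$ is $\cF_T\otimes\mathcal{B}(\bR^n)$-measurable and $C^2$ in $x$. There are constants $\kappa,\gamma>0$ and a progressively measurable $R:\Omega\times[0,T]\times U\to\bR_+$, with $R(\cdot,u)\in\bL$ for each $u\in U$, such that
\begin{align*}
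	&|\varphi(t,u,0)|\leq R(t,u),\quad|\varphi_x(t,u,x)|+|\varphi_{xx}(t,u,x)|\leq\kappa&&(\varphi=b,\sigma),\\
	&|\varphi_{xx}(t,u,x)-\varphi_{xx}(t,u,x')|\leq R(t,u)(1\vee|x|\vee|x'|)^\gamma|x-x'|&&(\varphi=b,\sigma,f),\\
	&|f(t,u,x)|+|f_x(t,u,x)|+|f_{xx}(t,u,x)|\leq R(t,u)(1\vee|x|)^\gamma.
\end{align*}
Finally, $h$ obeys the same two bounds as $f$, with $\kappa$ in place of $R(t,u)$.
\end{assum}

\begin{assum}\label{assum_kernel}
There are $\alpha\in[0,1)$, a Borel measure $\mu$ on $\bR_+$ and Borel maps $M_b,M_\sigma:\bR_+\to\bR^{n\times n}$ such that the measure $\nu(\diff\theta):=(1\wedge\theta^{-1/2})\dmu$ is finite,
\begin{equation}\label{eq_M}
	\int_{\bR_+}(1+\theta)^{-\alpha}\big\{|M_b(\theta)|^2+(1+\theta)|M_\sigma(\theta)|^2\big\}\,\nu(\diff\theta)<\infty,
\end{equation}
and $K_\varphi(t)=\int_{\bR_+}e^{-\theta t}M_\varphi(\theta)\dmu$ for $t\in(0,T)$ and $\varphi=b,\sigma$.
\end{assum}

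The set $\cU$ of controls consists of the progressively measurable $U$-valued processes $u$ with $(R(t,u_t))_t\in\bL$. It contains the constants, and it is stable under switching from one control to another on a progressively measurable set. A control is \emph{optimal} if it minimizes $J$ over $\cU$.

For $u\in\cU$, equation \eqref{eq_SVE} has a unique progressively measurable solution which is continuous in each $L^m(\Omega)$, and
\begin{equation}\label{eq_moment}
	\sup_{t\in[0,T]}\|X^u_t\|_m\leq C_m\Big(1+\esssup_{t\in[0,T]}\|R(t,u_t)\|_m\Big),\quad m\in[2,\infty),
\end{equation}
with $C_m$ independent of $u$. This is standard (cf.\ \cite[Theorem 3.1]{Zh10}). Indeed, by the Minkowski and Burkholder--Davis--Gundy (BDG) inequalities, the Picard map has Lipschitz constant at most $C_m(\|e^{-\lambda\cdot}K_b\|_{L^1}+\|e^{-\lambda\cdot}K_\sigma\|_{L^2})$ in the norm $\sup_te^{-\lambda t}\|X_t\|_m$, and this tends to zero as $\lambda\to\infty$. In particular, $J(u)$ is finite.

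\subsection{Preliminaries on weighted \texorpdfstring{$L^2$}{L2} spaces}

For $d\in\{1,2\}$ and $\vth\in\bR_+^d$, let $\varpi(\vth)$ be the sum of the coordinates of $\vth$. For $\beta\in\bR$, let $\bH^d_\beta$ be the Hilbert space of vector- or matrix-valued functions on $\bR_+^d$ with norm
\[
	|\psi|_\beta:=\Big(\int_{\bR_+^d}(1+\varpi)^\beta|\psi|^2\,\diff\nu^{\otimes d}\Big)^{1/2}.
\]
Constants belong to $\bH^d_0$, and \eqref{eq_M} says that $|M_b|_{-\alpha}$ and $|M_\sigma|_{1-\alpha}$ are finite. The measures $\mu$ and $\nu$ are equivalent, with $\mu(\diff\theta)\leq(1+\theta)^{1/2}\nu(\diff\theta)$. Hence the Cauchy--Schwarz inequality gives, for $\beta,\beta'\geq0$,
\begin{gather}
	\label{eq_CS1}\int|\phi(\theta)||\psi(\theta)|\dmu\leq|\phi|_{1-\beta}|\psi|_\beta,\\
	\label{eq_CS2}\iint|\phi(\theta_1)||\Psi(\theta_1,\theta_2)||\psi(\theta_2)|\dmumu\leq|\phi|_{1-\beta}|\Psi|_{\beta+\beta'}|\psi|_{1-\beta'}.
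\end{gather}
We abbreviate
\[
	\mu[\psi]:=\int\psi(\theta)\dmu,\qquad\Psi[\phi,\psi]:=\iint\phi(\theta_1)^\top\Psi(\theta_1,\theta_2)\psi(\theta_2)\dmumu.
\]
We shall use the stochastic Fubini theorem \cite[Theorem 2.2]{Ve12} in the following form. If a field $\psi$ satisfies $\int(\int_0^t|\psi_s(\theta)|^2\,\diff s)^{1/2}\dmu<\infty$ a.s., then $\mu[\int_0^t\psi_s\,\diff W_s]=\int_0^t\mu[\psi_s]\,\diff W_s$ a.s.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spike variation of the controlled SVE on a general set}\label{sec_spike}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $\hat u,v\in\cU$. For a Borel set $A\subset[0,T]$, let $u^A\in\cU$ be equal to $v$ on $A$ and to $\hat u$ elsewhere. In this section and the next, constants $C$ may depend on the data, $\hat u$ and $v$, but \emph{not on $A$}. Put $\hat X:=X^{\hat u}$, $X:=X^{u^A}$, $\delta X:=X-\hat X$ and, for $\varphi=b,\sigma,f$,
\[
	\Delta\varphi_t:=\varphi(t,u^A_t,X_t)-\varphi(t,\hat u_t,\hat X_t),\qquad\delta\varphi_t:=\varphi(t,v_t,\hat X_t)-\varphi(t,\hat u_t,\hat X_t).
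\]
All factors of polynomial growth will be dominated by
\[
	\Gamma_t:=\big(1+R(t,\hat u_t)+R(t,v_t)\big)\big(1+|\hat X_t|+|X_t|\big)^{\gamma+1}.
\]
By \eqref{eq_moment}, we have $\Gamma\in\bL$ and $\|\Gamma_t\|_8\leq C$ for a.e.\ $t$. Assumption \ref{assum_coefficient} gives
\begin{equation}\label{eq_Delta}
	|\delta\varphi_t|+|\Delta\varphi_t|\leq C\Gamma_t,\qquad|\Delta\varphi_t-\1_A(t)\delta\varphi_t|\leq\kappa|\delta X_t|\qquad(\varphi=b,\sigma).
\end{equation}
The \emph{lift} of $\delta X$ is
\[
	Y_t(\theta):=\int_0^te^{-\theta(t-s)}M_b(\theta)\Delta b_s\,\diff s+\int_0^te^{-\theta(t-s)}M_\sigma(\theta)\Delta\sigma_s\,\diff W_s,\quad\theta\in\bR_+.
\]
Integration by parts expresses the last term pathwise through $\int_0^\cdot\Delta\sigma\,\diff W$, so $Y$ may be taken to be a field. For each $\theta$, the variable $\sup_t|Y_t(\theta)|$ has all moments, and
\begin{equation}\label{eq_Y}
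	\diff Y_t(\theta)=\big\{-\theta Y_t(\theta)+M_b(\theta)\Delta b_t\big\}\,\diff t+M_\sigma(\theta)\Delta\sigma_t\,\diff W_t,\qquad Y_0(\theta)=0.
\end{equation}
We denote its $\bH^1_1$-norm by $\eta_t:=|Y_t|_1$. Recall $\ep_A$ from \eqref{eq_epA}.

\begin{lemm}\label{lemm_lift}
For each $t\in[0,T]$, we have $\delta X_t=\mu[Y_t]$ and $|\delta X_t|\leq C\eta_t$ a.s., and $\|\eta_t\|_8\leq C\ep_A^{1/2}$.
\end{lemm}

\begin{proof}
Since $e^{-\theta s}\leq e^Te^{-(1+\theta)s}$ for $s\in(0,T]$,
\begin{equation}\label{eq_exp}
	\int_0^Te^{-\theta s}\,\diff s\leq\frac{e^T}{1+\theta}\qquad\text{and}\qquad e^{-\theta s}\leq e^T(1+\theta)^{-\alpha}s^{-\alpha}.
\end{equation}
By the first bound, the expected $L^1(0,t)$-norm of the first integrand in $Y_t(\theta)$ is at most $C(1+\theta)^{-1}|M_b(\theta)|$, and the expected $L^2(0,t)$-norm of the second is at most $C(1+\theta)^{-1/2}|M_\sigma(\theta)|$. These two functions lie in $\bH^1_1$, so they are $\mu$-integrable by \eqref{eq_CS1} with $\phi=1$ and $\beta=1$. The ordinary and stochastic Fubini theorems now give $\mu[Y_t]=\delta X_t$. The same case of \eqref{eq_CS1} gives $|\delta X_t|\leq C\eta_t$.

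Let $z(s):=\|\Delta b_s\|_8^2+\|\Delta\sigma_s\|_8^2$, an essentially bounded function. The Minkowski, BDG and Cauchy--Schwarz inequalities, with the first bound in \eqref{eq_exp}, yield
\[
	(1+\theta)\|Y_t(\theta)\|_8^2\leq C\big\{|M_b(\theta)|^2+(1+\theta)|M_\sigma(\theta)|^2\big\}\int_0^te^{-\theta(t-s)}z(s)\,\diff s.
\]
By Minkowski's inequality, the second bound in \eqref{eq_exp} and \eqref{eq_M}, it follows that
\[
	\|\eta_t\|_8^2\leq\int(1+\theta)\|Y_t(\theta)\|_8^2\,\nu(\diff\theta)\leq C\int_0^t(t-s)^{-\alpha}z(s)\,\diff s.
\]
Thus $S_\lambda:=\sup_te^{-\lambda t}\|\eta_t\|_8^2$ is finite for $\lambda>0$. By \eqref{eq_Delta}, $z(s)\leq C(\1_A(s)+\|\eta_s\|_8^2)$ for a.e.\ $s$, whence
\[
	S_\lambda\leq C\ep_A+CS_\lambda\int_0^Te^{-\lambda s}s^{-\alpha}\,\diff s,
\]
with $C$ independent of $\lambda$. Choosing $\lambda$ so large that the last term is at most $S_\lambda/2$ finishes the proof.
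\end{proof}

\begin{lemm}\label{lemm_partition}
For each $N\in\bN$, there is a Borel partition $A_1,\dots,A_N$ of $[0,T]$ such that
\[
	\ep_{A_j}\leq\frac{1+T^{1-\alpha}}{(1-\alpha)N},\quad j=1,\dots,N.
\]
\end{lemm}

\begin{proof}
Let $\tau:=N^{-1/(1-\alpha)}$ and $A_j:=\{t\in[0,T]:\lfloor Nt/\tau\rfloor\equiv j\bmod N\}$. An interval of length $\tau$ meets $A_j$ in a set of measure at most $\tau/N$. Cutting the integral at the multiples of $\tau$, and using that $s^{-\alpha}$ is nonincreasing, we get
\[
	\int_0^ts^{-\alpha}\1_{A_j}(t-s)\,\diff s\leq\int_0^\tau s^{-\alpha}\,\diff s+\frac1N\sum_{1\leq i\leq T/\tau}\tau(i\tau)^{-\alpha}\leq\frac{\tau^{1-\alpha}}{1-\alpha}+\frac{T^{1-\alpha}}{(1-\alpha)N}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Adjoint equations and the maximum principle}\label{sec_MP}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The adjoint equations and their well-posedness}

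Both adjoint equations are BSEEs of the form
\begin{equation}\label{eq_BSEE}
	\diff\cP_t(\vth)=\big\{\varpi(\vth)\cP_t(\vth)-\cG(t,\cP_t,\cQ_t)(\vth)\big\}\,\diff t+\cQ_t(\vth)\,\diff W_t,\qquad\cP_T(\vth)=\Phi(\vth),
\end{equation}
where $\vth\in\bR_+^d$ and $d\in\{1,2\}$.

\begin{defi}\label{defi_solution}
Let $\bS$ be the Hilbert space of pairs of fields $(\cP,\cQ)$, identified when equal $\bP\otimes\diff t\otimes\nu^{\otimes d}$-a.e., such that
\begin{equation}\label{eq_S}
	\bE\int_0^T(T-t)^\alpha\big\{|\cP_t|_{1+\alpha}^2+|\cQ_t|_\alpha^2\big\}\,\diff t<\infty.
\end{equation}
A \emph{solution} of \eqref{eq_BSEE} is an element of $\bS$ having a representative with the following property. For a.e.\ $\vth$, the process $\cP(\vth)$ is continuous, $\bE[\sup_t|\cP_t(\vth)|^2+\int_0^T|\cQ_t(\vth)|^2\,\diff t]<\infty$, and \eqref{eq_BSEE} holds in It\^{o}'s sense.
\end{defi}

The next statement is the part of \cite[Theorem 4.8]{Ha25} which we need. We prove it in Section \ref{sec_BSEE}.

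\begin{theo}\label{theo_BSEE}
Let $\Phi\in L^2(\Omega,\cF_T;\bH^d_0)$. Let $\cG:\Omega\times[0,T]\times\bH^d_{1+\alpha}\times\bH^d_\alpha\to\bH^d_0$ be progressively measurable and Lipschitz in its last two arguments, uniformly in $(\omega,t)$, with $\bE\int_0^T(T-t)^\alpha|\cG(t,0,0)|_0^2\,\diff t<\infty$. Then \eqref{eq_BSEE} has exactly one solution.
\end{theo}

Fix $\hat u\in\cU$. For $\bR^n$-valued fields $\hat p,\hat q$ on $\bR_+$ and $\bR^{n\times n}$-valued fields $\hat P,\hat Q$ on $\bR_+^2$, put
\begin{gather*}
	\bar p_t:=\mu[M_b^\top\hat p_t],\qquad\bar q_t:=\mu[M_\sigma^\top\hat q_t],\qquad\bar P_t:=\hat P_t[M_\sigma,M_\sigma],\\
	H_t(u,x):=H(t,u,x,\bar p_t,\bar q_t),
\end{gather*}
where an integral is set to zero if it does not converge absolutely. We write $\hat b_x,\hat\sigma_x,\hat H_x,\hat H_{xx}$ for the $x$-derivatives of $b,\sigma,H_t$ at $(t,\hat u_t,\hat X_t)$, and $\hat h_x,\hat h_{xx}$ for those of $h$ at $\hat X_T$. The \emph{first order adjoint equation} is
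\begin{equation}\label{eq_ad1}
	\diff\hat p_t(\theta)=\big\{\theta\hat p_t(\theta)-\hat H_x^\top\big\}\,\diff t+\hat q_t(\theta)\,\diff W_t,\qquad\hat p_T(\theta)=-\hat h_x^\top.
\end{equation}
The \emph{second order adjoint equation}, with $\vth=(\theta_1,\theta_2)$, is
\begin{equation}\label{eq_ad2}
	\diff\hat P_t(\vth)=\big\{(\theta_1+\theta_2)\hat P_t(\vth)-G_t(\vth)\big\}\,\diff t+\hat Q_t(\vth)\,\diff W_t,\qquad\hat P_T(\vth)=-\hat h_{xx},
\end{equation}
where
\begin{equation}\label{eq_G}
\begin{split}
	G_t(\vth):={}&\hat b_x^\top\mu[M_b^\top\hat P_t(\cdot,\theta_2)]+\mu[\hat P_t(\theta_1,\cdot)M_b]\hat b_x\\
	&+\hat\sigma_x^\top\mu[M_\sigma^\top\hat Q_t(\cdot,\theta_2)]+\mu[\hat Q_t(\theta_1,\cdot)M_\sigma]\hat\sigma_x+\hat\sigma_x^\top\bar P_t\hat\sigma_x+\hat H_{xx}.
\end{split}
\end{equation}

\begin{prop}\label{prop_adjoint}
Equations \eqref{eq_ad1} and \eqref{eq_ad2} have unique solutions. The process
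\[
	\Lambda_t:=1+|\hat p_t|_{1+\alpha}+|\hat q_t|_\alpha+|\hat P_t|_{1+\alpha}+|\hat Q_t|_\alpha
\]
satisfies $\int_0^T\|\Lambda_t\|_2\,\diff t<\infty$ and $|\bar p_t|+|\bar q_t|+|\bar P_t|+|G_t-\hat H_{xx}|_0\leq C\Lambda_t$.
\end{prop}

\begin{proof}
By \eqref{eq_CS1} with $\beta=1+\alpha$ and with $\beta=\alpha$, we have $|\bar p_t|\leq C|\hat p_t|_{1+\alpha}$ and $|\bar q_t|\leq C|\hat q_t|_\alpha$. The generator of \eqref{eq_ad1} is affine with free term $-f_x(t,\hat u_t,\hat X_t)^\top\in\bL$, and $\hat b_x,\hat\sigma_x$ are bounded. The terminal values of both equations have all moments. Hence Theorem \ref{theo_BSEE} applies to \eqref{eq_ad1}.

The same two cases of \eqref{eq_CS1}, used in one variable and then squared and integrated, bound the $\bH^2_0$-norms of the first four terms of \eqref{eq_G} by $C(|\hat P_t|_{1+\alpha}+|\hat Q_t|_\alpha)$. By \eqref{eq_CS2}, $|\bar P_t|\leq C|\hat P_t|_{2\alpha}\leq C|\hat P_t|_{1+\alpha}$. The free term satisfies $\bE\int_0^T(T-t)^\alpha|\hat H_{xx}|^2\,\diff t<\infty$ because $(\hat p,\hat q)\in\bS$. Hence the theorem applies to \eqref{eq_ad2} as well. Finally,
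\[
	\Big(\int_0^T\|\Lambda_t\|_2\,\diff t\Big)^2\leq\frac{T^{1-\alpha}}{1-\alpha}\,\bE\int_0^T(T-t)^\alpha\Lambda_t^2\,\diff t<\infty.\qedhere
\]
\end{proof}

\begin{rem}
The adjoint processes of \cite[Definition 4.5 and Proposition 4.11]{Ha25} meet the requirements of Definition \ref{defi_solution}. By uniqueness, they coincide with ours.
\end{rem}

\subsection{The increment of the cost}

For $u\in U$, set
\begin{equation}\label{eq_D}
\begin{split}
	D_t(u):={}&H_t(\hat u_t,\hat X_t)-H_t(u,\hat X_t)\\
	&-\tfrac12\big\langle\bar P_t\{\sigma(t,u,\hat X_t)-\sigma(t,\hat u_t,\hat X_t)\},\sigma(t,u,\hat X_t)-\sigma(t,\hat u_t,\hat X_t)\big\rangle.
\end{split}
\end{equation}
We return to the setting of Section \ref{sec_spike}. Since $|D_t(v_t)|\leq C\Lambda_t\Gamma_t^2$, the process $D_t(v_t)$ is $\bP\otimes\diff t$-integrable.

\begin{prop}\label{prop_increment}
For $\hat u,v\in\cU$, there is a constant $C$ such that, for all Borel sets $A\subset[0,T]$,
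\[
	\Big|J(u^A)-J(\hat u)-\bE\int_AD_t(v_t)\,\diff t\Big|\leq C\ep_A^{3/2}+C\ep_A^{1/2}\int_A\|\Lambda_t\|_2\,\diff t.
\]
\end{prop}

\begin{proof}
We often drop the time index. For $x,x'\in\bR^n$, put
\[
	L(x,x'):=\hat P[M_bx,Y]+\hat P[Y,M_bx]+\hat Q[M_\sigma x',Y]+\hat Q[Y,M_\sigma x'].
\]
This is linear in the pair $(x,x')$. Use \eqref{eq_CS2} with $(\beta,\beta')=(1+\alpha,0)$, $(\alpha,0)$ and the reversed pairs to get
\begin{equation}\label{eq_L}
	|L(x,x')|\leq C\Lambda\eta\,(|x|+|x'|).
\end{equation}

\underline{Step 1: Duality.}
Apply It\^{o}'s formula to $\langle\hat p_t(\theta),Y_t(\theta)\rangle$ and to $Y_t(\theta_1)^\top\hat P_t(\theta_1,\theta_2)Y_t(\theta_2)$, for a.e.\ value of the parameters. By \eqref{eq_Y}, \eqref{eq_ad1} and \eqref{eq_ad2}, the terms with a factor $\theta$, $\theta_1$ or $\theta_2$ cancel. Take expectations, integrate against $\mu$ and $\mu^{\otimes2}$ respectively, and use $\mu[Y]=\delta X$. The result is
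\begin{align}
	\label{eq_dual1}-\bE\big[\hat h_x\delta X_T\big]&=\bE\int_0^T\big\{\langle\bar p,\Delta b\rangle+\langle\bar q,\Delta\sigma\rangle-\hat H_x\delta X\big\}\,\diff t,\\
	\label{eq_dual2}-\bE\big[\langle\hat h_{xx}\delta X_T,\delta X_T\rangle\big]&=\bE\int_0^T\big\{L(\Delta b,\Delta\sigma)+\langle\bar P\Delta\sigma,\Delta\sigma\rangle-G[Y,Y]\big\}\,\diff t.
\end{align}

Two points need justification. First, the stochastic integrals have mean zero. Indeed, for fixed parameters the adjoint processes are square integrable as in Definition \ref{defi_solution}, while $\sup_t|Y_t(\theta)|$ and $\int_0^T|\Delta\sigma|^2\,\diff t$ have all moments. So the square roots of the quadratic variations are integrable.

Second, Fubini's theorem applies. By \eqref{eq_CS1}, \eqref{eq_CS2}, \eqref{eq_Delta} and $|\hat H_x|+|G|_0\leq C\Lambda\Gamma$, the absolute value of each drift term has $\mu$- or $\mu^{\otimes2}$-integral at most $C\Lambda\Gamma^2(1+\eta)^2$. By H\"{o}lder's inequality and Lemma \ref{lemm_lift}, this has expectation at most $C\|\Lambda_t\|_2$, which is integrable in $t$. For the terminal terms, the corresponding bound is the integrable variable $C(|\hat h_x|\eta_T+|\hat h_{xx}|\eta_T^2)$.

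\underline{Step 2: An exact formula.}
Define
\begin{align*}
	I_0&:=h(X_T)-h(\hat X_T)-\hat h_x\delta X_T-\tfrac12\langle\hat h_{xx}\delta X_T,\delta X_T\rangle,\\
	I_1&:=H_t(u^A,X)-H_t(\hat u,\hat X)-\hat H_x\delta X-\tfrac12\langle\hat H_{xx}\delta X,\delta X\rangle,\\
	I_2&:=\tfrac12\langle\bar P\Delta\sigma,\Delta\sigma\rangle-\tfrac12\langle\bar P\hat\sigma_x\delta X,\hat\sigma_x\delta X\rangle,\\
	I_3&:=\tfrac12L(\Delta b-\hat b_x\delta X,\Delta\sigma-\hat\sigma_x\delta X).
\end{align*}
By \eqref{eq_H}, the integrand in \eqref{eq_dual1} equals $\Delta f+I_1+\frac12\langle\hat H_{xx}\delta X,\delta X\rangle$. By \eqref{eq_G} and $\mu[Y]=\delta X$,
\[
	G[Y,Y]=L(\hat b_x\delta X,\hat\sigma_x\delta X)+\langle\bar P\hat\sigma_x\delta X,\hat\sigma_x\delta X\rangle+\langle\hat H_{xx}\delta X,\delta X\rangle,
\]
so the integrand in \eqref{eq_dual2} equals $2I_2+2I_3-\langle\hat H_{xx}\delta X,\delta X\rangle$. Adding \eqref{eq_dual1} and one half of \eqref{eq_dual2}, we obtain
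\begin{equation}\label{eq_exact}
	J(u^A)-J(\hat u)=\bE[I_0]-\bE\int_0^T(I_1+I_2+I_3)\,\diff t.
\end{equation}

\underline{Step 3: Pointwise bounds.}
Suppose that $t\notin A$, so that $u^A_t=\hat u_t$. Then $I_1$ is a second order Taylor remainder of $H_t(\hat u_t,\cdot)$, and $|I_1|\leq C\Lambda\Gamma|\delta X|^3$. For $\varphi=b,\sigma$, we have $|\Delta\varphi|\leq\kappa|\delta X|$ and $|\Delta\varphi-\hat\varphi_x\delta X|\leq\kappa|\delta X|^2$. Hence $|I_2|\leq C\Lambda|\delta X|^3$ and, by \eqref{eq_L}, $|I_3|\leq C\Lambda\eta|\delta X|^2$.

Suppose that $t\in A$, so that $u^A_t=v_t$. The mean value theorem, \eqref{eq_Delta}, \eqref{eq_L} and $|\delta X|\leq|X|+|\hat X|$ give
\[
	\big|I_1-H_t(v,\hat X)+H_t(\hat u,\hat X)\big|+\big|I_2-\tfrac12\langle\bar P\delta\sigma,\delta\sigma\rangle\big|\leq C\Lambda\Gamma|\delta X|,\qquad|I_3|\leq C\Lambda\Gamma\eta.
\]

As $|\delta X|\leq C\eta$, the two cases combine into
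\[
	\big|I_1+I_2+I_3+\1_A(t)D_t(v_t)\big|\leq C\Lambda_t\Gamma_t\big(\eta_t^3+\1_A(t)\eta_t\big).
\]
By H\"{o}lder's inequality, with $\frac12+\frac18+\frac38=1$, and Lemma \ref{lemm_lift}, the right-hand side has expectation at most $C\|\Lambda_t\|_2(\ep_A^{3/2}+\1_A(t)\ep_A^{1/2})$ for a.e.\ $t$. Likewise, $|I_0|\leq\kappa(1+|X_T|+|\hat X_T|)^\gamma|\delta X_T|^3$ gives $\bE|I_0|\leq C\ep_A^{3/2}$. Inserting these bounds into \eqref{eq_exact} proves the claim.
\end{proof}

\subsection{The global maximum principle}

We can now prove the main result. The case $\alpha=\frac13$ is \cite[Theorem 4.15]{Ha25}.

\begin{theo}\label{theo_MP}
Let Assumptions \ref{assum_coefficient} and \ref{assum_kernel} hold, with any $\alpha\in[0,1)$. Let $\hat u\in\cU$ be optimal, with state $\hat X$, and let $(\hat p,\hat q)$ and $(\hat P,\hat Q)$ solve \eqref{eq_ad1} and \eqref{eq_ad2}. Then, for a.e.\ $t\in[0,T]$, almost surely, every $u\in U$ satisfies
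\begin{align*}
	&H\big(t,\hat u_t,\hat X_t,\mu[M_b^\top\hat p_t],\mu[M_\sigma^\top\hat q_t]\big)-H\big(t,u,\hat X_t,\mu[M_b^\top\hat p_t],\mu[M_\sigma^\top\hat q_t]\big)\\
	&\quad-\frac12\Big\langle\hat P_t[M_\sigma,M_\sigma]\big\{\sigma(t,\hat u_t,\hat X_t)-\sigma(t,u,\hat X_t)\big\},\sigma(t,\hat u_t,\hat X_t)-\sigma(t,u,\hat X_t)\Big\rangle\geq0.
\end{align*}
\end{theo}

\begin{proof}
The left-hand side is $D_t(u)$. Fix $v\in\cU$. Apply Proposition \ref{prop_increment} to the sets $A_1,\dots,A_N$ of Lemma \ref{lemm_partition}, and sum over $j$. By optimality,
\[
	0\leq\sum_{j=1}^N\big\{J(u^{A_j})-J(\hat u)\big\}\leq\bE\int_0^TD_t(v_t)\,\diff t+\frac{C}{\sqrt N}\Big(1+\int_0^T\|\Lambda_t\|_2\,\diff t\Big).
\]
Letting $N\to\infty$ shows that $\bE\int_0^TD_t(v_t)\,\diff t\geq0$ for all $v\in\cU$.

Given a point $u\in U$, take $v$ equal to $u$ on the progressively measurable set $\{(\omega,t):D_t(u)<0\}$, and to $\hat u$ elsewhere. Since $D_t(\hat u_t)=0$, we get $\bE\int_0^T\min\{D_t(u),0\}\,\diff t\geq0$. Hence $D_t(u)\geq0$ holds $\bP\otimes\diff t$-a.e. Outside a single null set, it holds for all $u$ in a countable dense subset of $U$. It then holds for all $u\in U$, because $D_t(\cdot)$ is continuous.
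\end{proof}

\begin{rem}
As noted in \cite[Remark 4.3]{Ha25}, the fractional kernels satisfy Assumption \ref{assum_kernel} whenever $(1-2\beta_b)\vee(2-2\beta_\sigma)<\alpha<1$. Theorem \ref{theo_MP} therefore covers all $\beta_b\in(0,1)$ and all Hurst indices $\beta_\sigma-\frac12\in(0,\frac12)$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Well-posedness of the BSEEs}\label{sec_BSEE}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to prove Theorem \ref{theo_BSEE}. Consider first the finite dimensional equation
\begin{equation}\label{eq_BSDE}
	\diff p_t=(kp_t-g_t)\,\diff t+q_t\,\diff W_t,\qquad p_T=\zeta,
\end{equation}
where $k\geq0$, $\zeta\in L^2(\Omega,\cF_T)$, and $g$ is progressively measurable with $\bE\int_0^T(T-t)^\alpha|g_t|^2\,\diff t<\infty$. As $\alpha<1$, the variable $\int_0^T|g_t|\,\diff t$ is square integrable. The martingale representation of $e^{-kT}\zeta+\int_0^Te^{-kt}g_t\,\diff t$ therefore gives a unique adapted solution with $p$ continuous and
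\begin{equation}\label{eq_norm}
	\bE\Big[\sup_{t\in[0,T]}|p_t|^2+\int_0^T|q_t|^2\,\diff t\Big]<\infty.
\end{equation}
By Doob's inequality and It\^{o}'s isometry, the solution depends continuously on $(k,\zeta,g)$ in the norm defined by \eqref{eq_norm}.

\begin{lemm}\label{lemm_BSDE}
There is a constant $C_\alpha$, depending only on $\alpha$, such that for all $k>0$,
\[
	\bE\int_0^T(T-t)^\alpha\big\{k^{1+\alpha}|p_t|^2+k^\alpha|q_t|^2\big\}\,\diff t\leq C_\alpha\,\bE\Big[|\zeta|^2+k^{\alpha-1}\int_0^T(T-t)^\alpha|g_t|^2\,\diff t\Big].
\]
\end{lemm}

\begin{proof}
Put
\[
	\rho(x):=x^\alpha+x^{-\alpha},\qquad w(x):=\int_0^\infty e^{-2y}\rho(x+y)\,\diff y=e^{2x}\int_x^\infty e^{-2y}\rho(y)\,\diff y.
\]
Since $\alpha<1$, the function $w$ is locally absolutely continuous on $\bR_+$, and $2w-w'=\rho$. From $x^\alpha\leq\rho(x+y)\leq x^\alpha+\rho(y)$ we get $\frac12x^\alpha\leq w(x)\leq\frac12x^\alpha+w(0)$. In particular, $w(x)^2\leq c(1+x^{2\alpha})=c\,x^\alpha\rho(x)$ for a constant $c$ depending only on $\alpha$.

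Evaluate $w$ and $\rho$ at $x=k(T-t)$, and apply It\^{o}'s formula to $w|p_t|^2$. In view of \eqref{eq_norm}, the stochastic integral has mean zero and all terms below are finite:
\[
	\bE\int_0^T\big\{k\rho|p_t|^2+w|q_t|^2\big\}\,\diff t\leq w(0)\,\bE|\zeta|^2+2\,\bE\int_0^Tw|p_t||g_t|\,\diff t.
\]
Young's inequality gives $2w|p_t||g_t|\leq\frac12k\rho|p_t|^2+2ck^{-1}x^\alpha|g_t|^2$. Absorb the first term on the left. The claim follows from $\rho\geq x^\alpha$, $w\geq\frac12x^\alpha$ and $x^\alpha=k^\alpha(T-t)^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_BSEE}]
Given $(\cP,\cQ)\in\bS$, put $g_t:=\cG(t,\cP_t,\cQ_t)$, so that $\bE\int_0^T(T-t)^\alpha|g_t|_0^2\,\diff t<\infty$. For a.e.\ $\vth$, we can solve \eqref{eq_BSDE} with the data $(\varpi(\vth),\Phi(\vth),g(\vth))$. Call the solution $(p(\vth),q(\vth))$, and set it to zero for the remaining $\vth$.

These solutions can be chosen to form fields. Indeed, by continuous dependence, $\vth\mapsto(p(\vth),q(\vth))$ is measurable with values in the separable Banach space defined by \eqref{eq_norm}. Approximate it uniformly within $2^{-i}$, $i\in\bN$, by measurable maps with countably many values. These are fields, and by the Borel--Cantelli lemma their pointwise limit is a version of $(p(\vth),q(\vth))$ for each $\vth$.

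For $\lambda\geq1$, let $\|\cdot\|_{\bS,\lambda}$ be the equivalent norm on $\bS$ whose square is the integral \eqref{eq_S} with the extra factor $e^{2\lambda t}$. The pair $e^{\lambda t}(p_t(\vth),q_t(\vth))$ solves \eqref{eq_BSDE} with $k=\lambda+\varpi(\vth)$ and the data $e^{\lambda T}\Phi(\vth)$, $e^{\lambda t}g_t(\vth)$. Here $k\geq1+\varpi(\vth)$ and $k^{\alpha-1}\leq\lambda^{\alpha-1}$. Integrating the bound of Lemma \ref{lemm_BSDE} against $\nu^{\otimes d}$ gives
\[
	\|(p,q)\|_{\bS,\lambda}^2\leq C_\alpha\,\bE\Big[e^{2\lambda T}|\Phi|_0^2+\lambda^{\alpha-1}\int_0^T(T-t)^\alpha e^{2\lambda t}|g_t|_0^2\,\diff t\Big].
\]
Thus $(\cP,\cQ)\mapsto(p,q)$ maps $\bS$ into itself, and its fixed points are exactly the solutions of \eqref{eq_BSEE}. Apply the same bound to the difference of two images, whose terminal value is zero. Since $\cG$ is Lipschitz, the map has Lipschitz constant $O(\lambda^{(\alpha-1)/2})$ in the norm $\|\cdot\|_{\bS,\lambda}$. For large $\lambda$ it is a contraction, and so it has exactly one fixed point.
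\end{proof}

\end{document}
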